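\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\mcD}{\mathcal{D}}

\title{Read-Once DNFs, Sums of Small Bias Spaces,\\ and Rational Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using random rational functions over a finite field, we show that the
bitwise XOR of independent small bias spaces is a poor generator for
read-once DNF formulas, whatever the number of summands. If every sum
of $k$ independent $\varepsilon$-biased distributions on $n$ bits fools
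read-once DNFs with error $\delta\ge 2^{-\sqrt n/4}$, then
$k\log(n/\varepsilon)=\Omega(\log n\cdot\log(1/\delta)/\log\log(1/\delta))$.
For error $1/n$ this forces seed length $\Omega(\log^2 n/\log\log n)$.
The bound is tight for the Tribes formula, for which we also find the
worst-case error of such sums. For read-once formulas of depth three
and four we obtain superlogarithmic lower bounds at constant error.
\end{abstract}

\section{Introduction}

Bogdanov and Viola \cite{BV10} proposed a simple way to strengthen the
small bias spaces of Naor and Naor \cite{NN93}: draw several independent
samples and add them modulo $2$. Following their work and that of Lovett
\cite{Lov09}, Viola \cite{Vio09} proved that $k$ samples fool polynomials
of degree $k$ over $\F_2$. A single sample can fail already on quadratic
polynomials, even when its bias is exponentially small. An
$\varepsilon$-biased string of $n$ bits can be sampled with
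$O(\log(n/\varepsilon))$ random bits, so a constant number of summands of
polynomially small bias need only a logarithmic seed. It is therefore
of interest to know which other tests such sums fool.

DNF formulas are a natural case. A logarithmic seed with error
$1/\mathrm{poly}(n)$ would give a deterministic polynomial-time algorithm
for approximately counting their satisfying assignments. A single small
bias space does not achieve this. De, Etesami, Trevisan and Tulsiani
\cite{DETT10} showed that bias $m^{-O(\log(1/\delta))}$ suffices to fool
read-once DNFs with $m$ terms to error $\delta$, and that bias
$m^{-\Omega(\log(1/\delta)/\log\log(1/\delta))}$ is necessary. Bazzi and
Nahas \cite{BN17} closed the gap. By a different method, Gopalan et al.\
\cite{GMRTV12} fool read-once DNFs and combinatorial rectangles with seed
length $\widetilde O(\log(n/\delta))$.

These lower bounds do not apply to a sum of two spaces. Limitations of
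sums were studied by Meka and Zuckerman \cite{MZ09}, by Bogdanov et al.\
\cite{BDVY13}, and most extensively by Lee and Viola \cite{LV17}; see
also \cite{DILV24}. Lee and Viola give unconditional counterexamples for
several models, including $\mathrm{NC}^2$ and linear functions modulo
$3$. Their results for DNF formulas are conditional. The question left
open is whether a few summands of polynomially small bias fool DNFs, or
even read-once DNFs, with polynomially small error.

\subsubsection*{Results of this paper}

We answer this question in the negative, for every number of summands.
For a list of biases $\varepsilon_1,\ldots,\varepsilon_k\in(0,1]$, define
its \emph{cost} on $n$ bits to be
\[
  s=\sum_{i=1}^k\log(n/\varepsilon_i).
\]
Up to a constant factor, this is the seed length of the sum when the
summands come from the constructions of \cite{NN93,AGHP92}.

\medskip
\noindent\textbf{1.}~~Suppose that every sum of independent distributions
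with these biases fools read-once DNFs with error $\delta$, where
$2^{-\sqrt n/4}\le\delta\le 1/4$. We prove that
\[
  s=\Omega\!\left(\frac{\log n\cdot\log(1/\delta)}{\log\log(1/\delta)}\right)
\]
(Corollary~\ref{cor:seed}). One summand already achieves
$s=O(\log n\cdot\log(1/\delta))$, so summing can save at most a factor
$O(\log\log(1/\delta))$. The hard formula is Tribes. Its complement is a
combinatorial rectangle, so the lower bound holds for rectangles too.

\medskip
\noindent\textbf{2.}~~For Tribes the bound is tight. Let the terms have
width $w$, and let each of the $k$ summands have bias $2^{-tw}$, with
$t\ge1$. For $kt$ between $3$ and a small constant times $2^w$, the
worst-case error is $(kt)^{-\Theta(kt)}$. It is $(kt)^{-(1+o(1))kt}$ as
$t\to\infty$ (Theorem~\ref{thm:tight}). To this accuracy the error
depends only on the product of the biases, so a sum is no better than
one distribution with the same overall bias.

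\medskip
\noindent\textbf{3.}~~At constant error, polynomially small bias does
fool read-once DNFs \cite{CRS00,DETT10}. We show that this fails at the
next depth, even for sums.
\begin{itemize}
\item[(a)] Fooling read-once formulas of depth three with constant error
requires $s=\Omega(\log n\cdot\log\log n/\log\log\log n)$
(Theorem~\ref{thm:depth3}).
\item[(b)] Hitting the read-once formulas of depth four that accept
$99\%$ of their inputs requires $s=\Omega(\log^2n/\log\log n)$
(Theorem~\ref{thm:depth4}).
\end{itemize}
The formulas in (b) have read-once branching programs of width $5$. Thus,
on the strength of bias alone, no number of summands improves on Nisan's
seed length $O(\log^2n)$ \cite{Nis92} by more than a factor
$O(\log\log n)$.

\medskip
The closest earlier argument is the read-once lower bound of De et al.\
\cite{DETT10}. It uses a distribution under which only a few terms can be
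satisfied at once, as with the roots of a low-degree polynomial. We need
a distribution that has small bias and keeps this property under
addition. Low-degree polynomials are closed under addition, but their
values satisfy linear relations. We use rational functions with a random
irreducible denominator. The denominator destroys the linear relations,
for the same reason as in the shift register construction of Alon et al.\
\cite{AGHP92}, and a sum of a few such functions still has few zeros.

\section{Preliminaries}

Logarithms are to base $2$. A random string $X\in\{0,1\}^n$ is
\emph{$\varepsilon$-biased} if
$|\E[(-1)^{\sum_{i\in S}X_i}]|\le\varepsilon$ for every nonempty
$S\subseteq[n]$. We write $U$ for a uniform string and $+$ for bitwise
XOR. We say that $X$ \emph{$\delta$-fools} a Boolean function $\phi$ if
$|\Pr[\phi(X)=1]-\Pr[\phi(U)=1]|\le\delta$. Formulas have AND and OR
gates of unbounded fan-in and literals at the leaves. A formula is
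\emph{read-once} if no variable occurs twice.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item If $X_1,\ldots,X_k$ are independent and $X_i$ is
$\varepsilon_i$-biased, then $X_1+\cdots+X_k$ is
$\prod_i\varepsilon_i$-biased.
\item A concatenation of independent $\varepsilon$-biased strings is
$\varepsilon$-biased. In particular, appending independent uniform bits
preserves the bias.
\item An $\varepsilon$-biased string $\varepsilon$-fools every
conjunction of literals.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2), the expectation of a character factors by independence.
For (3), the Fourier coefficients of a conjunction have absolute values
summing to at most $1$.
\end{proof}

\subsection{Blocks and the Tribes Formula}

Let $q=2^w$, and identify $\{0,1\}^w$ with $\F_q$ by an $\F_2$-linear
bijection. Fix a set $A\subseteq\F_q$ of size $m$, where $q/2\le m\le q$.
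We view a string of $mw$ bits as a vector $x=(x_a)_{a\in A}\in\F_q^A$,
and call its coordinates \emph{blocks}. The nontrivial characters are
then the functions
\[
  \chi_c(x)=(-1)^{\Tr\left(\sum_{a\in A}c_ax_a\right)},
  \qquad c\in\F_q^A\setminus\{0\},
\]
where $\Tr:\F_q\to\F_2$ is the trace. Define
\[
  T(x)=\bigvee_{a\in A}[x_a=0].
\]
This is a read-once DNF with $m$ terms of width $w$. It is the Tribes
formula with its variables negated, and our range of $m$ includes the
usual nearly balanced choice $m\approx q\ln2$. The inputs that it rejects
form the rectangle $(\F_q\setminus\{0\})^A$.

\section{Small Bias Spaces from Rational Functions}

For a monic polynomial $f\in\F_q[z]$ with no root in $\F_q$, let
\[
  V_f=\{\,g/f : g\in\F_q[z],\ \deg g<\deg f\,\}.
\]
This is a vector space of dimension $\deg f$ over $\F_q$, and its members
are defined at every point of $\F_q$.

For an even integer $d\ge2$, we define a distribution $\mcD_d$ on
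$\F_q^A$ as follows.
\begin{enumerate}
\item Choose $f$ uniformly among the monic irreducible polynomials of
degree $d$ over $\F_q$.
\item Choose $r$ uniformly from $V_f$, and output $(r(a))_{a\in A}$.
\end{enumerate}
Since $d\ge2$, the polynomial $f$ has no root in $\F_q$. We take $d$ even
so that all the error terms in Section~\ref{sec:dnf} have the same sign.

\begin{lemma}\label{lem:bias}
The distribution $\mcD_d$ is $q^{-(d-1)}$-biased.
\end{lemma}

\begin{proof}
Fix $c\ne0$ and condition on $f$. The map
$g\mapsto\sum_a c_a\,g(a)/f(a)$ is $\F_q$-linear on the polynomials of
degree less than $d$. If it is not the zero map, its value is uniform in
$\F_q$, and $\chi_c$ has conditional expectation $0$. Otherwise the
conditional expectation is $1$, and we call $f$ \emph{bad}. Hence
$\E[\chi_c]=\Pr[f\text{ is bad}]$.

Let $f$ be bad, and let $u\in\F_{q^d}$ be one of its roots. The identity
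$\sum_a c_a\,g(a)/f(a)=0$ holds for $g=1,z,\ldots,z^{d-1}$. It therefore
holds for every $g\in\F_{q^d}[z]$ of degree less than $d$. Taking
$g=f(z)/(z-u)$ gives $\sum_a c_a/(a-u)=0$. So $u$ is a root of
\[
  N_c(z)=\sum_{a\in A}c_a\prod_{b\in A\setminus\{a\}}(b-z).
\]
This polynomial has degree at most $q-1$. It is nonzero, because
$N_c(a)\ne0$ whenever $c_a\ne0$.

A uniformly chosen root of the random polynomial $f$ is a uniform element
of degree exactly $d$ over $\F_q$. The number of such elements is at least
\[
  q^d-\sum_{j=1}^{d/2}q^j\ \ge\ q^d-q^{d-1}.
\]
Here equality holds for $d=2$, while for $d\ge4$ the sum is at most
$2q^{d/2}\le q^{d-1}$. It follows that
\[
  \Pr[f\text{ is bad}]\le\frac{q-1}{q^d-q^{d-1}}=q^{-(d-1)}.\qedhere
\]
\end{proof}

We next describe a sum of independent samples. Let $d_1,\ldots,d_k\ge2$
be even, and put $J=d_1+\cdots+d_k$. For each $i$, independently choose
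$f_i$ and $r_i\in V_{f_i}$ as in the definition of $\mcD_{d_i}$.

\begin{lemma}\label{lem:sum}
Let $h$ be the least common multiple of $f_1,\ldots,f_k$. Then $\deg h$
is even and $2\le\deg h\le J$. Conditioned on $f_1,\ldots,f_k$, the sum
$r_1+\cdots+r_k$ is uniform in $V_h$.
\end{lemma}

\begin{proof}
The polynomial $h$ is the product of the distinct members of the list
$f_1,\ldots,f_k$, which proves the claims about its degree. Each
$V_{f_i}$ is contained in $V_h$. By partial fractions, addition is a
surjective linear map $V_{f_1}\times\cdots\times V_{f_k}\to V_h$. Such a
map carries the uniform distribution to the uniform distribution.
\end{proof}

The values of $V_h$ on $A$ form a generalized Reed--Solomon code. We need
only the following standard properties.

\begin{lemma}\label{lem:zeros}
Let $h$ be monic of degree $\ell$, with no root in $\F_q$. A nonzero
member of $V_h$ has at most $\ell-1$ zeros in $\F_q$. If $r$ is uniform
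in $V_h$, then for every $S\subseteq\F_q$,
\[
  \Pr[\,r(a)=0\text{ for all }a\in S\,]=q^{-\min(|S|,\ell)}.
\]
\end{lemma}

\begin{proof}
In $\F_q$, the zeros of $g/h$ are the zeros of $g$, and $\deg g<\ell$.
This proves the first claim. If $|S|\le\ell$, the values of a uniform $g$
on $S$ are independent and uniform, by interpolation. If $|S|>\ell$, then
$g$ vanishes on $S$ only when $g=0$, which has probability $q^{-\ell}$.
\end{proof}

Finally, we relate the total degree $J$ to the cost.

\begin{lemma}\label{lem:cost}
Let $q\le n$, and let $\varepsilon_1,\ldots,\varepsilon_k\in(0,1]$ have
cost $s$ on $n$ bits. There are even integers $d_i\ge2$ such that
$\mcD_{d_i}$ is $\varepsilon_i$-biased and $J=\sum_i d_i\le3s/w$. Equal
biases receive equal degrees.
\end{lemma}

\begin{proof}
Let $d_i$ be the least even integer that is at least
$1+\log(1/\varepsilon_i)/w$. Lemma~\ref{lem:bias} gives the bias. Also
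$wd_i\le3w+\log(1/\varepsilon_i)\le3\log(n/\varepsilon_i)$.
\end{proof}

\begin{remark}
With $\varepsilon=q^{-(d-1)}$, the distribution $\mcD_d$ is uniform on a
multiset of size at most $q^{2d}=(q/\varepsilon)^2$. It is thus as small
as the spaces of \cite{AGHP92}. By interpolation, any $d$ of its blocks
are exactly uniform and independent.
\end{remark}

\section{Sums of Small Bias Spaces and Read-Once DNFs}\label{sec:dnf}

We now bound from below the error that a sum of these distributions
makes on $T$. The first step is the usual count of full-weight words in
an MDS code \cite{MS77}.

\begin{theorem}\label{thm:main}
Let $X=X_1+\cdots+X_k$, where the $X_i\sim\mcD_{d_i}$ are independent. If
$J=\sum_i d_i\le m/2$, then
\[
  \Pr[T(X)=1]-\Pr[T(U)=1]\ \ge\ \frac23\binom{m-1}{J}q^{-J}\ \ge\ (4J)^{-J}.
\]
\end{theorem}

\begin{proof}
Condition on the denominators. By Lemma~\ref{lem:sum}, the string $X$
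lists the values of a uniform member of $V_h$, where $\ell=\deg h$ is
even and $2\le\ell\le J$. Let $p_\ell$ be the conditional probability
that $T(X)=0$, and let $p=\Pr[T(U)=0]$. Inclusion-exclusion and
Lemma~\ref{lem:zeros} give
\[
  p_\ell=\sum_{j=0}^m(-1)^j\binom mj q^{-\min(j,\ell)},
  \qquad
  p=\sum_{j=0}^m(-1)^j\binom mj q^{-j}.
\]
The terms with $j\le\ell$ agree. Since $\ell$ is even,
\[
  \sum_{j>\ell}(-1)^j\binom mj=-\sum_{j\le\ell}(-1)^j\binom mj=-\binom{m-1}{\ell}.
\]
Therefore
\[
  p-p_\ell=\binom{m-1}{\ell}q^{-\ell}+\sum_{j>\ell}(-1)^j\binom mjq^{-j}.
\]
The last sum alternates in sign, and its terms decrease in absolute value
because $m\le q$. Its absolute value is thus at most
\[
  \binom{m}{\ell+1}q^{-\ell-1}
  =\frac{m}{(\ell+1)q}\binom{m-1}{\ell}q^{-\ell}
  \le\frac13\binom{m-1}{\ell}q^{-\ell}.
\]
The quantity $\binom{m-1}{\ell}q^{-\ell}$ decreases with $\ell$. Hence,
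for every choice of the denominators,
\[
  p-p_\ell\ge\frac23\binom{m-1}{J}q^{-J}.
\]
Averaging over the denominators proves the first inequality.

For the second, $m-J\ge m/2\ge q/4$ gives
$\binom{m-1}{J}\ge(q/4)^J/J!$, and $J\ge2$ gives $J!\le J^J/2$.
\end{proof}

The lower bound on the seed length follows.

\begin{corollary}\label{cor:seed}
Let $n\ge16$ and $2^{-\sqrt n/4}\le\delta\le1/2$, and put
$L=\log(1/\delta)$. Suppose that $X_1+\cdots+X_k$ $\delta$-fools all
read-once DNFs on $n$ variables whenever the $X_i$ are independent and
$X_i$ is $\varepsilon_i$-biased. Then
\[
  \sum_{i=1}^k\log(n/\varepsilon_i)\ \ge\ \frac{L\log n}{12\log(4L)}.
\]
If the $\varepsilon_i$ are equal, the hypothesis is needed only for
identically distributed $X_i$.
\end{corollary}

\begin{proof}
Take $w=\lfloor(\log n)/2\rfloor\ge(\log n)/4$ and $m=q$. Then $mw\le n$
and $L\le\sqrt n/4\le m/2$. Choose the degrees $d_i$ by
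Lemma~\ref{lem:cost}, and let $X_i$ be a sample from $\mcD_{d_i}$, padded
to length $n$ with uniform bits.

Suppose that $J<L/\log(4L)$. Then $J\le L\le m/2$ and $J\log(4J)<L$. By
Theorem~\ref{thm:main}, the error on $T$ is at least
$(4J)^{-J}>\delta$, a contradiction. So $J\ge L/\log(4L)$, and the
cost is at least $wJ/3$.
\end{proof}

To see that Theorem~\ref{thm:main} is tight, we recall the
inclusion-exclusion upper bound of \cite{EGLNV98,CRS00,DETT10}. We
include its short proof in order to keep track of the constants.

\begin{lemma}\label{lem:upper}
Let $\ell$ be an integer with $1\le\ell\le m/2$. Every $q^{-\ell}$-biased
string $X$ fools $T$ with error at most $3/\ell!$.
\end{lemma}

\begin{proof}
For a random string $Y$, let $S_j(Y)$ be the sum, over all sets of $j$
blocks, of the probability that these blocks are all zero. Put
$B_i(Y)=\sum_{j=1}^i(-1)^{j-1}S_j(Y)$. By the Bonferroni inequalities,
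$\Pr[T(Y)=1]$ lies between $B_{\ell-1}(Y)$ and $B_\ell(Y)$. For $Y=U$,
this interval has length $\binom m\ell q^{-\ell}\le1/\ell!$. By
Lemma~\ref{lem:basic}(3), replacing $U$ by $X$ moves each endpoint by at
most
\[
  q^{-\ell}\sum_{j=1}^{\ell}\binom mj
  \le q^{-\ell}\sum_{j=1}^{\ell}\frac{q^j}{j!}\le\frac{2}{\ell!}.
\]
The last step uses $\ell\le q/2$, so that each term of the sum is at most
half of the next.
\end{proof}

Let $\err(k,\varepsilon)$ be the supremum of
$|\Pr[T(X)=1]-\Pr[T(U)=1]|$ over all sums $X$ of $k$ independent
$\varepsilon$-biased strings.

\begin{theorem}\label{thm:tight}
Let $\varepsilon=q^{-t}$, where $t\ge1$ and $k(t+3)\le m/2$. Then
\[
  \bigl(4k(t+3)\bigr)^{-k(t+3)}\ \le\ \err(k,\varepsilon)\ \le\ \frac{3}{\lfloor kt\rfloor!},
\]
and the lower bound holds for identically distributed summands.
Consequently $\log(1/\err(k,\varepsilon))=\Theta(kt\log(kt))$ for
$kt\ge3$. As $t\to\infty$, uniformly in $k$ and $q$,
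\[
  \log\bigl(1/\err(k,\varepsilon)\bigr)=(1+o(1))\,kt\log(kt).
\]
\end{theorem}

\begin{proof}
Let $d$ be the least even integer that is at least $t+1$. Then $\mcD_d$
is $\varepsilon$-biased and $kd\le k(t+3)$, so Theorem~\ref{thm:main}
gives the lower bound. Any sum of $k$ independent $\varepsilon$-biased
strings is $q^{-kt}$-biased, so Lemma~\ref{lem:upper} with
$\ell=\lfloor kt\rfloor$ gives the upper bound. The two asymptotic
statements follow from Stirling's formula.
\end{proof}

\section{Read-Once Formulas of Higher Depth}

One more layer of gates turns the small error of Theorem~\ref{thm:main}
into a constant. Throughout this section $A=\F_q$. We divide the input
into \emph{segments} of $qw$ bits. The summand $X_i$ has an independent
sample from $\mcD_{d_i}$ in every segment, and uniform bits in any
remaining positions. It is $q^{-(d_i-1)}$-biased by
Lemma~\ref{lem:basic}(2). The segments of $X=X_1+\cdots+X_k$ are
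independent, and each is distributed as the sum in
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:depth3}
Let $n$ be large enough, and let $\varepsilon_1,\ldots,\varepsilon_k$
have cost
\[
  s\le\frac{\log n\cdot\log\log n}{36\log\log\log n}.
\]
There are independent strings $X_i\in\{0,1\}^n$, with $X_i$ being
$\varepsilon_i$-biased, and a read-once formula $\phi$ of depth three,
such that
\[
  \Pr[\phi(U)=1]\ge0.99
  \qquad\text{and}\qquad
  \Pr[\phi(X_1+\cdots+X_k)=1]\le0.01.
\]
\end{theorem}

\begin{proof}
Take $w=\lfloor(\log n)/5\rfloor\ge(\log n)/6$, and choose the degrees by
Lemma~\ref{lem:cost}. Then $J\le\log\log n/(2\log\log\log n)$, so
$(4J)^J\le\sqrt{\log n}$ for large $n$. Put $\eta=(4J)^{-J}$ and
$R=4/\eta$. For large $n$ we have $R\le w$ and $J\le q/2$.

The formula $\neg T$ is a read-once CNF. It accepts a uniform segment
with probability $p=(1-1/q)^q\in[1/4,1/2]$. By Theorem~\ref{thm:main}, it
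accepts a segment of $X$ with probability at most
$p-\eta\le p(1-2\eta)$.

Let $C$ be the AND of $R$ copies of $\neg T$ on separate segments. This
is again a read-once CNF. Let $\phi$ be the OR of
$M=\lceil5p^{-R}\rceil\le6p^{-R}$ copies of $C$ on disjoint sets of
segments. The number of variables used is
\[
  MRqw\le6\cdot4^w\cdot w^2q=6w^2q^3\le q^5\le n.
\]
We have $\Pr[\phi(U)=0]=(1-p^R)^M\le e^{-5}<0.01$. On the other hand, a
union bound gives
\[
  \Pr[\phi(X)=1]\le Mp^R(1-2\eta)^R\le6e^{-8}<0.01.\qedhere
\]
\end{proof}

At depth four a formula can test directly that a segment has too many
zeros. This gives a stronger bound, and the error is one-sided.

\begin{theorem}\label{thm:depth4}
Let $n$ be large enough, and let $\varepsilon_1,\ldots,\varepsilon_k$
have cost
\[
  s\le\frac{\log^2n}{48\log\log n}.
\]
There are distributions $X_i$ on $\{0,1\}^n$, with $X_i$ being
$\varepsilon_i$-biased, and a read-once formula $\phi$ of depth four,
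such that $\Pr[\phi(U)=1]\ge0.99$ while $\phi(x_1+\cdots+x_k)=0$ whenever
each $x_i$ is in the support of $X_i$. The formula $\phi$ is computed by
a read-once branching program of width $5$.
\end{theorem}

\begin{proof}
Take $w=\lfloor(\log n)/3\rfloor\ge(\log n)/4$, and choose the degrees by
Lemma~\ref{lem:cost}. Then $J\le\log n/(4\log\log n)$. For large $n$ this
gives $J\log(4J)\le w$, that is, $(4J)^J\le q$.

Partition $\F_q\setminus\{0\}$ into sets $A_1,\ldots,A_J$, each of size
at least $\lfloor(q-1)/J\rfloor\ge q/(2J)$. For a segment
$y=(y_a)_{a\in\F_q}$, let
\[
  H(y)=[y_0\ne0]\ \wedge\ \bigwedge_{j=1}^J\ \bigvee_{a\in A_j}[y_a=0].
\]
This is a read-once formula of depth three. A segment that it accepts is
nonzero and has at least $J$ zero blocks. By Lemmas~\ref{lem:sum}
and~\ref{lem:zeros}, no segment of $x_1+\cdots+x_k$ has both properties.

In a uniform segment, some block indexed by $A_j$ is zero with
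probability at least $1-e^{-1/(2J)}\ge1/(3J)$. These events involve
disjoint blocks, so
\[
  \Pr[H(U)=1]\ge(1-1/q)(3J)^{-J}\ge(4J)^{-J}\ge1/q.
\]
Let $\phi$ be the OR of $5q$ copies of $H$ on separate segments. It uses
$5q^2w\le q^3\le n$ variables and rejects every sum $x_1+\cdots+x_k$. It
accepts a uniform input with probability at least $1-e^{-5}>0.99$.

A branching program can evaluate $\phi$ from left to right with five
states. Two of them record that an earlier copy of $H$ has accepted, or
that the current copy has failed. A third records that the current OR
gate inside $H$ is already satisfied. The last two record whether the
term being read has been falsified.
\end{proof}

\begin{remark}
Theorem~\ref{thm:depth4} concerns only the supports of the summands. It
therefore remains true if the summands are correlated, for instance by
an expander walk, or if the sums are given arbitrary weights.
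\end{remark}

\section{Discussion}

For Tribes, we have determined the worst-case error of a sum of small
bias spaces, and it is essentially that of a single space with the same
bias. For the class of all read-once DNFs, a factor $\log\log(1/\delta)$
separates Corollary~\ref{cor:seed} from the upper bound of
\cite{DETT10}. Bazzi and Nahas \cite{BN17} remove this factor for one
summand, using formulas with many more than $2^w$ terms of width $w$. Our
construction has only $2^w$ evaluation points, and we do not know whether
the factor can be removed for sums.

Our lower bounds apply to guarantees that rest on the biases of the
summands. They leave open whether sums of some particular small bias
space give an optimal generator for read-once DNFs. They also leave open
the question from \cite{DETT10} (see \cite{OD12}) of whether polynomially
small bias fools general DNFs with constant error.

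\end{document}
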